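\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Rational idempotents and intermediate covers]{Rational idempotents
and the factors of a Jacobian cut out by intermediate covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

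The action of a finite group $G$ on a curve $W$ produces two kinds
of abelian subvarieties of the Jacobian $JW$. The first kind comes
from geometry: each subgroup $H$ gives an intermediate curve $W_H =
W/H$, whose Jacobian pulls back to $JW$. The second comes from
representation theory: $JW$ is isogenous to a product $\prod
B_{\cW}^{n_{\cW}}$ over the rational irreducible representations
$\cW$ of $G$, where $B_{\cW}$ is the image of a primitive idempotent
of $\Q[G]$.

Our purpose is to determine, for every finite group, exactly which
rational idempotents can be built from its subgroups, and hence
exactly which factors $B_{\cW}$ can be cut out of $JW$ by the
intermediate covers.

For a double cover the two factors are the Jacobian of the base and
its orthogonal complement, the Prym variety. The decomposition was
obtained by M\'erindol \cite{m} when all the $\cW$ are absolutely
irreducible, and by Lange and Recillas \cite{lr} in general.

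Carocca and Rodr\'iguez \cite{cr} then gave two constructions of
rational idempotents. The first \cite[Theorem 3.3, Corollary
3.6]{cr} yields primitive orthogonal idempotents. It starts from the
matrices of a complex constituent $V$ of $\cW$ over a splitting
field of minimal degree, and its output is unrelated to the
intermediate covers. The second \cite[Theorem 4.4]{cr} attaches an
idempotent to each subgroup $H$. This one has a geometric meaning,
but it is primitive only if $\dim V^H$ equals the Schur index of
$V$. From it they derive a criterion for $B_{\cW}$ to be the Prym
variety of an intermediate cover. They also list the types of
factors found in examples \cite[Remark 5.8]{cr}: Jacobians, Pryms,
intersections of Pryms, and orthogonal complements of Pryms inside a
Prym.

Many more groups have been studied since then; see the book
\cite{lro}, and \cite{mo}, \cite{ar} for the question of when all
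the factors are Pryms. On the algebraic side, primitive idempotents
have been described for nilpotent groups in \cite{jor}, and for
certain monomial characters, of Schur index one in \cite{jorv} and
\cite{bgo} and of prime Schur index in \cite{bg}. For an arbitrary
group, the primitive central idempotents are written as linear
combinations of subgroup averages in \cite{ja}. To our knowledge, no
general criterion for a factor to be describable by intermediate
covers has been given.

All the types listed above arise from the intermediate Jacobians by
two operations: the connected intersection and the orthogonal
complement. We call \emph{constructible} every subvariety, and every
idempotent, obtained by iterating them. Our main result, Theorem
\ref{thm:main}, finds all the constructible idempotents, with no
hypothesis on the group or on the Schur index. It shows that the
isotypical components are always constructible. It also shows that
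the idempotents of \cite[Theorem 4.4]{cr} split into orthogonal
constructible pieces corresponding to $B_{\cW}^{k_{\cW}}$, for an
integer $k_{\cW}$ given by an explicit formula, and that no smaller
piece is constructible. Thus $B_{\cW}$ can be cut out by
intermediate covers if and only if $k_{\cW}=1$.

This is the case for every representation of a non-abelian simple
group, but it fails for a group of order $24$. The exceptions
disappear if $W$ is replaced by three disjoint copies of itself:
then every factor of every group is constructible, while two copies
do not always suffice. In this way all finite groups receive
complete systems of primitive orthogonal idempotents made from
subgroups alone, with no splitting field. The number of operations
needed is polynomial in $|G|$. On the other hand, the number of
nested operations cannot be bounded independently of $G$, so the
list of types in \cite{cr} admits no finite completion.

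Section \ref{sec:prelim} fixes the notation. In Section
\ref{sec:alg} we find the structure of the algebra generated by the
subgroup averages. The main theorem is proved in Section
\ref{sec:main}, and the polynomial bound in Section
\ref{sec:length}. Section \ref{sec:geom} translates the results to
abelian varieties and Jacobians. Two appendices contain the
examples: a factor which is not constructible, and a family of
factors whose constructions need more and more nested operations.

\section{Preliminaries}
\label{sec:prelim}

We refer to \cite{serre} for representation theory. Let $\cW$ be a
rational irreducible representation of a finite group $G$, let $V$
be one of its complex irreducible constituents, and let $m$ be the
Schur index of $V$. We write $e_{\cW}$ for the corresponding central
idempotent, so that $\Q[G]e_{\cW}$ is an algebra of matrices of size
$$ n_{\cW} = \frac{\dim V}{m} $$
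over a division algebra. If $f$ is an idempotent of $\Q[G]$, the
multiplicity of $\cW$ in $\Q[G]f$ is
\begin{equation}
\label{eq:mu}
\mu_{\cW}(f) = n_{\cW}\, \frac{\dim f\cW}{\dim \cW}
             = \frac{\dim fV}{m} \ .
\end{equation}
An idempotent $f$ in $\Q[G]e_{\cW}$ is primitive if and only if
$\mu_{\cW}(f)=1$.

A \emph{projector} is an idempotent fixed by the involution
$g\mapsto g^{-1}$ of $\Q[G]$. On a representation with an invariant
inner product it acts as an orthogonal projection. Examples are
$e_{\cW}$ and, for a subgroup $H$,
$$ p_H = \frac{1}{|H|}\sum_{g\in H} g \ . $$

Given projectors $f$ and $f'$, the element $s = 2-f-f'$ is
self-adjoint, so its minimal polynomial has simple roots. Choose
$q\in\Q[t]$ with $q(0)=1$ and vanishing at the non-zero roots. Then
$f\wedge f' = q(s)$ is a projector. On every representation $E$ its
image is $\ker s = fE\cap f'E$.

The \emph{constructible projectors} are those obtained from the
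$p_H$ by repeated use of the operations $1-f$ and $f\wedge f'$. They
belong to the subalgebra $\cA$ of $\Q[G]$ generated by the $p_H$.
Since $p_H=\bigwedge_{g\in H}p_{\langle g\rangle}$, cyclic subgroups
are enough in both definitions.

Throughout, $M$ denotes the direct sum of the rational irreducible
representations of $G$, each taken once, with an invariant rational
inner product. It is a faithful $\Q[G]$-module of dimension at most
$|G|$, and a projector $f$ is determined by the subspace $fM$. We
call $fM$ constructible when $f$ is. So the constructible subspaces
are those generated by the fixed spaces $M^H$ under intersection and
orthogonal complement. They are closed under sums and are permuted
by $G$.

We need two well-known consequences of Artin's induction theorem.
Explicit coefficients for the first one are given in \cite{ja}.

\begin{lem}
\label{lem:artin}
\begin{enumerate}
\item Each $e_{\cW}$ belongs to $\cA$.
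\item Let $E$ and $E'$ be non-zero rational representations of a
finite group such that $\dim E^H/\dim E = \dim E'^H/\dim E'$ for all
subgroups $H$. Then their characters are proportional.
\end{enumerate}
\end{lem}

\begin{proof}
By Artin's theorem \cite[\S 13.1]{serre}, the character of a
rational representation is a rational combination of the permutation
characters $\rho_H=\Ind_H^G 1$. Since $\sum_g \rho_H(g^{-1})g=\sum_g
p_{gHg^{-1}}$, we obtain (1). In (2), the function $(\dim
E')\chi_E-(\dim E)\chi_{E'}$ is a combination of permutation
characters and is orthogonal to all of them, so it vanishes.
\end{proof}

\section{The algebra generated by the subgroup idempotents}
\label{sec:alg}

The algebra $\cA$ is stable under the involution, and therefore
semisimple. We call \emph{blocks} the isotypical components of $M$
as an $\cA$-module. They are mutually orthogonal, and the
projections onto them are the primitive central idempotents of
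$\cA$. By Lemma \ref{lem:artin}, each block is contained in some
$\cW$. The group $G$ normalizes $\cA$, so it permutes the blocks
contained in $\cW$. It does so transitively, because $\cW$ is
irreducible.

We first identify the blocks in terms of subgroups. A
\emph{reduction} of $\cW$ is a pair $(T,\cU)$, where $T$ is a
subgroup of $G$ and $\cU$ is an irreducible $T$-submodule of $\cW$,
such that

\begin{itemize}
\item[(R1)] $\cW=\bigoplus_{g\in G/T} g\,\cU$, and $\cU$ occurs only
once in the restriction of $\cW$ to $T$;
\item[(R2)] for each $g\notin T$, the group $\langle g\rangle\cap T$
fixes no non-zero vector of $\cU$.
\end{itemize}

Both conditions can be checked on characters. The pair $(G,\cW)$ is
always a reduction. A reduction is \emph{minimal} if $|T|$ is as
small as possible. Observe that (R2) forces $T$ to contain all the
elements of prime order.

\begin{prop}
\label{prop:red}
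The minimal reductions of $\cW$ are the pairs $(T,\cU)$ in which
$\cU$ is a block contained in $\cW$ and $T$ is its stabilizer. In
particular, they are all conjugate under $G$.
\end{prop}

\begin{proof}
Let $\cU\subseteq\cW$ be a block with stabilizer $T$. Then $\cW$ is
induced from $\cU$, so $\cU$ is irreducible. Every $T$-linear map
$\cU\to\cW$ extends to a $G$-endomorphism of $\cW$, which commutes
with $\cA$ and thus preserves $\cU$. This proves (R1). Let $g\notin
T$, let $a>1$ be the index of $\langle g\rangle\cap T$ in $\langle
g\rangle$, and let $v\in\cU$ be fixed by $\langle g\rangle\cap T$.
Then
$$ p_{\langle g\rangle}v=\tfrac1a\,(v+gv+\ldots+g^{a-1}v) $$
lies in $\cU$, while its terms lie in different blocks. Hence $v=0$,
which proves (R2).

Now let $(T,\cU)$ be any reduction. The projector $p_{\langle
g\rangle}$ preserves $\cU$ if $g\in T$, and by (R2) it annihilates
$\cU$ otherwise. So $\cU$ and its translates are $\cA$-modules. Let
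$\cU'$ be the sum of the translates other than $\cU$. Each block
$\cB\subseteq\cW$ is then the direct sum of $E=\cB\cap\cU$ and
$E'=\cB\cap\cU'$.

Suppose that both are non-zero, and let $S$ be the stabilizer of
$\cB$ in $T$. As $E$ and $E'$ are multiples of the same simple
$\cA$-module, Lemma \ref{lem:artin} shows that their characters as
$S$-modules are proportional. Their $T$-translates span copies of
$\Ind_S^T E$ in $\cU$ and of $\Ind_S^T E'$ in $\cU'$, again with
proportional characters. Thus $\cU$ occurs in $\cU'$, contrary to
(R1).

It follows that $\cU$ is a sum of blocks. Since
$|T|=|G|\dim\cU/\dim\cW$, the reduction is minimal precisely when
$\cU$ is a single block.
\end{proof}

\begin{thm}
\label{thm:alg}
Let $(T,\cU)$ be a minimal reduction of $\cW$, and let $N$ be the
normal subgroup of $T$ generated by the elements that fix some
non-zero vector of $\cU$.

Then $\cA$ and $\Q[N]$ have the same image in $\End(\cU)$, and the
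restriction of $\cU$ to $N$ is a multiple of one rational
irreducible representation $\cX$. Consequently
$$ \cA\, e_{\cW}\simeq \bigl(\Q[N]\,e_{\cX}\bigr)^{[G:T]} \ . $$
\end{thm}

\begin{proof}
An element of $G$ fixing a non-zero vector of the block $\cU$
stabilizes it, so it does lie in $T$. For a subgroup $H$ of $G$ we
have $p_H\cU=\cU\cap M^H$, which is zero unless $H\subseteq N$.
Hence the image of $\cA$ is contained in that of $\Q[N]$.

For the converse, consider $\mathcal{C}=\End_{\cA}(\cU)$, a simple
algebra because $\cU$ is isotypical. Let $g$ be an element such that
$F=p_{\langle g\rangle}\cU$ is non-zero. Then $F$ is a
$\mathcal{C}$-module, and it is faithful because $\mathcal{C}$ is
simple. If $c\in\mathcal{C}$, then $gcg^{-1}$ also belongs to
$\mathcal{C}$, since $g$ normalizes $\cA$. For $v\in F$, both $v$
and $cv$ are fixed by $g$, so
$$ gcg^{-1}v=cv \ . $$
Therefore $gcg^{-1}=c$. By the double centralizer theorem, $g$ acts
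on $\cU$ as an element of $\cA$, and so the two images coincide.

This common image is a simple algebra, and there are $[G:T]$ blocks
in $\cW$. The remaining assertions follow.
\end{proof}

\begin{cor}
\label{cor:delta}
A block $\cU$ is determined by the function
$\delta_{\cU}(H)=\dim (p_H\cU)/\dim\cU$ on the subgroups of $G$.
\end{cor}

\begin{proof}
The function determines $N$, which is generated by the elements $g$
with $\delta_{\cU}(\langle g\rangle)>0$. If
$\delta_{\cU}=\delta_{\cU'}$, Lemma \ref{lem:artin} provides an
$N$-isomorphism between non-zero multiples of $\cU$ and $\cU'$. It
commutes with every $p_H$, since $p_H$ acts as zero on both sides
when $H\not\subseteq N$. Hence $\cU=\cU'$.
\end{proof}

\section{The construction of rational idempotents from subgroups}
\label{sec:main}

We now pass from the algebra $\cA$ to the constructible subspaces.
The tool is the calculus of graphs used by von Staudt and von
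Neumann to introduce coordinates in a lattice \cite{vn}; we prove
what we need.

An \emph{atom} is a minimal non-zero constructible subspace. A
\emph{frame} is an orthogonal decomposition $M=X_1\oplus\ldots\oplus
X_s$ into non-zero constructible subspaces. A \emph{cut} of the
frame is a constructible subspace lying strictly between $0$ and
some $X_i$. A cut and its orthogonal complement in $X_i$ refine the
frame, so every frame may be refined to a frame of atoms.

Put $X_I=\sum_{i\in I}X_i$. For $i\neq j$ and a linear map $a:X_j\to
X_i$, we define its graph by
$$ \Gamma(a)=\{x-ax : x\in X_j\} \ . $$

\begin{lem}
\label{lem:graph}
Fix a frame, and let $i$, $j$, $l$ denote distinct indices.
\begin{enumerate}
\item For $a:X_j\to X_i$ we have $\ker a=\Gamma(a)\cap X_j$ and
$aX_j=(\Gamma(a)+X_j)\cap X_i$. If $a$ is bijective, then
$\Gamma(a^{-1})=\Gamma(a)$.
\item For $a:X_j\to X_i$ and $b:X_i\to X_l$ we have
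$\Gamma(ba)=(\Gamma(a)+\Gamma(b))\cap(X_j+X_l)$.
\item Let $a,b:X_j\to X_i$, and let $c:X_j\to X_l$ be bijective. Set
$$ Y_1=(\Gamma(b)+X_l)\cap(\Gamma(c)+X_i)\ ,\qquad
   Y_2=(Y_1+\Gamma(a))\cap(X_i+X_l) \ . $$
Then $\Gamma(a-b)=(Y_2+\Gamma(c))\cap(X_i+X_j)$.
\item Let $Y$ be constructible, and let $I$ be maximal such that
$Y\cap X_I=0$. Then either one of the spaces $X_j\cap(Y+X_I)$ is a
cut, or $M=Y\oplus X_I$.
\item If $M=Y\oplus X_I$, there are unique maps $a_{ij}:X_j\to X_i$,
for $i\in I$ and $j\notin I$, such that $Y$ is spanned by the
vectors $x-\sum_{i\in I}a_{ij}x$ with $j\notin I$ and $x\in X_j$.
These maps, the \emph{entries} of $Y$, satisfy
$$ \Gamma(a_{ij})=(Y+X_{I\setminus\{i\}})\cap(X_i+X_j) \ . $$
\end{enumerate}
\end{lem}

\begin{proof}
Statements (1), (2) and (5) follow by comparing components in the
frame. In (3) one finds $Y_1=\{x-bx-cx\}$ and $Y_2=\{(a-b)x-cx\}$,
with $x$ in $X_j$. A vector $(y-cy)-((a-b)x-cx)$ has no component in
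$X_l$ exactly when $y=x$, which gives the formula.

In (4), for each $j\notin I$ the space $Y$ meets $X_I+X_j$
non-trivially, so $X_j\cap(Y+X_I)\neq0$. If none of these spaces is
a cut, then $Y+X_I$ contains every $X_j$.
\end{proof}

\begin{prop}
\label{prop:height}
Every block $\cU$ is constructible, and there is an integer $h$ such
that all the atoms contained in $\cU$ have dimension $(\dim\cU)/h$.

If $h\geq3$, the constructible subspaces of $\cU$ are exactly the
spaces $x\,\cU$ with $x\in\cA$.
\end{prop}

\begin{proof}
Take a frame of atoms; it has no cuts. For $i\neq j$ let $R_{ij}$ be
the set of maps $X_j\to X_i$ with constructible graph. By Lemma
\ref{lem:graph}(1), its non-zero elements are bijective. By parts
(1) and (2), the condition ``$i=j$ or $R_{ij}\neq\{0\}$'' is an
equivalence relation on the indices. Let $Z$ be the sum of the $X_i$
in one class, and let $h$ be the size of that class.

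We claim that $Z$ is a block. By parts (4) and (5), every
constructible subspace is the sum of its intersections with the
spaces $Z$ of the different classes. So the projector onto $Z$,
which lies in $\cA$, commutes with all the $p_H$, and $Z$ is a sum
of blocks. Let $\cU$ be one of them and let $\varepsilon$ be its
projector. Being central in $\cA$, it preserves every constructible
subspace.

If $0\neq a\in R_{ij}$, then
$X_i\oplus\Gamma(a)=X_j\oplus\Gamma(a)$. Applying $\varepsilon$ we
get $\dim\varepsilon X_i=\dim\varepsilon X_j$. Hence
$\dim\varepsilon X_i=(\dim\cU)/h$ for all $i$ in the class. Now
write $M=M^H\oplus X_I$ and apply $\varepsilon$ again. We obtain
$$ \delta_{\cU}(H)=1-\frac{t}{h} \ , $$
where $t$ is the number of indices of $I$ in the class. This does
not depend on the block $\cU$ chosen in $Z$, so $Z=\cU$ by Corollary
\ref{cor:delta}.

The same computation shows that $(\dim\cU)/h$ divides the dimension
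of every constructible subspace of $\cU$. Any atom is part of some
frame of atoms. Comparing two such frames, we see that all the atoms
in $\cU$ have the same dimension.

Suppose now that $h\geq3$, and number the class $1,\ldots,h$.
Identify each $X_j$ with $X=X_1$ through a non-zero element of
$R_{j1}$. By Lemma \ref{lem:graph}(1) and (2), every $R_{ij}$ then
contains the identity. The inclusion $R_{li}R_{ij}\subseteq R_{lj}$
shows that $R_{ij}$ does not change when one of its indices is
replaced by a third one. So all the $R_{ij}$ are one and the same
subset $R$ of $\End(X)$. By parts (1), (2) and (3), $R$ is a
division subalgebra of $\End(X)$.

By part (5), the space $p_H\cU$ and its orthogonal complement in
$\cU=X^h$ are the images of injective maps given by matrices $P$ and
$P'$ over $R$. The square matrix $(P\,|\,P')$ is bijective, and its
inverse, being a polynomial in it, has entries in $R$. On $\cU$ we
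have
\begin{equation}
\label{eq:proj}
p_H=(P\,|\,0)\,(P\,|\,P')^{-1} \ .
\end{equation}
Thus every $x\in\cA$ acts on $\cU$ as a matrix over $R$.

The image of such a matrix is the sum of the images of its columns.
A non-zero column $(a_1,\ldots,a_h)$ may be normalized so that some
$a_j=1$, and then its image is
$$ \bigcap_{i\neq j}\Bigl(\Gamma(-a_i:X_j\to X_i)
   +X_{\{1,\ldots,h\}\setminus\{i,j\}}\Bigr) \ . $$
Hence $x\,\cU$ is constructible. The converse is clear, because
constructible projectors lie in $\cA$.
\end{proof}

The case $h=2$ is different: like lines in a plane, the given
subspaces generate nothing new. We say that a non-trivial rational
irreducible representation $\cX$ of a group $N$ is \emph{planar} if,
for all subgroups $H$ and $H'$ of $N$, the rank of $p_Hp_{H'}$ on
$\cX$ is $0$, $\frac12\dim\cX$ or $\dim\cX$.

We can now prove our main result.

\begin{thm}
\label{thm:main}
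Let $\cW$ be a rational irreducible representation of a finite group
$G$. Let $(T,\cU)$ be a minimal reduction of $\cW$, let $N$ and
$\cX$ be as in Theorem \ref{thm:alg}, and set
\begin{equation}
\label{eq:k}
k_{\cW}=\frac{n_{\cW}}{[G:T]\,h}\ ,\qquad\text{where}\quad
h=\begin{cases} 2 & \text{if $\cX$ is planar;}\\
n_{\cX} & \text{otherwise.}\end{cases}
\end{equation}
\begin{enumerate}
\item If $\cX$ is not planar, the constructible subspaces of $\cU$
are the spaces $x\,\cU$ with $x\in\Q[N]$. If $\cX$ is planar, they
are the spaces $\cU^H$ with $H\subseteq N$ and their orthogonal
complements in $\cU$.
\item The constructible subspaces of $\cW$ are the sums $\bigoplus
gY_g$, where $g$ runs over a set of representatives of $G/T$ and
each $Y_g$ is a constructible subspace of $\cU$. In particular,
$e_{\cW}$ is constructible.
\item Every constructible projector in $\Q[G]e_{\cW}$ is a sum of
mutually orthogonal constructible projectors $f_i$ such that each
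$\Q[G]f_i$ affords $k_{\cW}\,\cW$. In particular, for every subgroup
$H$ of $G$ there is such a decomposition
$$ p_H\,e_{\cW}=f_1+\ldots+f_s\ ,\qquad
   s=\frac{\dim V^H}{m\,k_{\cW}} \ . $$
\item If $k_{\cW}=1$, these $f_i$ are primitive. If $k_{\cW}>1$, no
primitive idempotent of $\Q[G]e_{\cW}$ is constructible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h$ be the integer of Proposition \ref{prop:height}. We prove
(1), and at the same time that $h$ has the value given in
(\ref{eq:k}). Since $\cU$ is a multiple of $\cX$, planarity may be
tested on $\cU$.

We have $h=1$ if and only if each $p_H$ acts on $\cU$ as $0$ or $1$,
that is, if and only if $\cX$ is trivial. In this case $n_{\cX}=1$
and (1) is clear.

If $h=2$, then $\cX$ is planar, because the space
$$ p_Hp_{H'}\cU=\bigl(\cU^{H'}+(\cU^H)^{\perp}\bigr)\cap\cU^H $$
is constructible. Here and below complements are taken in $\cU$.
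Conversely, let $\cX$ be planar. Taking $H=H'$, we see that every
$\cU^H$ is zero, half-dimensional or all of $\cU$. Let $Y=\cU^H$ and
$Y'=\cU^{H'}$ be half-dimensional. Their intersection is
$\cU^{\langle H,H'\rangle}$, so they are equal or complementary, and
the same then holds for $Y^{\perp}$ and $Y'^{\perp}$. The space
$Y^{\perp}\cap Y'$ is the kernel of $p_H$ on $Y'$, so it is $0$ or
$Y'$ by planarity. Thus the spaces $\cU^H$ and their complements are
closed under intersection. Since intersecting with the block $\cU$
respects both operations, they are all the constructible subspaces
of $\cU$, and $h=2$.

In the remaining case $h\geq3$, and (1) follows from Proposition
\ref{prop:height} and Theorem \ref{thm:alg}. The atoms are then the
images of the primitive idempotents of $\Q[N]e_{\cX}$, so that
$h=n_{\cX}$.

Statement (2) holds because the blocks $g\,\cU$ are constructible
and their projectors are central in $\cA$. It follows that all the
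atoms in $\cW$ have dimension $(\dim\cW)/([G:T]h)$. By
(\ref{eq:mu}), their projectors have multiplicity $k_{\cW}$. Every
constructible subspace is an orthogonal sum of atoms, and
$p_He_{\cW}=p_H\wedge e_{\cW}$ is constructible. This gives (3) and
(4).
\end{proof}

\begin{rem}
If all the idempotents of $\cA$ are admitted, the planar case is no
longer exceptional. By Theorem \ref{thm:alg}, the least positive
multiplicity is then $n_{\cW}/([G:T]\,n_{\cX})$ in every case.
\end{rem}

The idempotent of \cite[Corollary 4.5]{cr} requires a subgroup with
$\dim V^H=m$. The next criterion makes no reference to the Schur
index.

\begin{cor}
\label{cor:simple}
Suppose that $G$ is generated by elements of prime order having the
eigenvalue $1$ on $V$, and that some subgroup $H$ has $\dim V^H$
different from $0$, $\frac12\dim V$ and $\dim V$. Then $k_{\cW}=1$,
and every projector in $\Q[G]e_{\cW}$ is constructible.

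If $G$ is a non-abelian simple group, or a symmetric group of degree
at least five, then every projector of $\Q[G]$ is constructible.
\end{cor}

\begin{proof}
The first hypothesis gives $T=G$, then $N=G$ and $\cX=\cW$. The
second one says that $\cX$ is not planar. So Theorem
\ref{thm:main}(1) applies.

A non-abelian simple group has even order \cite{ft}, and its Sylow
$2$-subgroups are neither cyclic, by Burnside's transfer theorem,
nor generalized quaternion \cite{bs}. So the groups in the last
statement are generated by involutions and contain a Klein group.
If $\dim\cW=1$, the only non-zero projector in $\Q[G]e_{\cW}$ is
$e_{\cW}$. Otherwise $V$ is faithful and, the center being trivial,
each involution has both eigenvalues $1$ and $-1$. If the three
involutions of a Klein group all have half-dimensional fixed spaces,
their traces vanish, and the Klein group fixes a quarter of $V$. In
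every case the first statement applies.
\end{proof}

We next show that a fixed enlargement of the group removes all the
exceptions. The wreath product $G\wr S_t=G^t\rtimes S_t$ acts on the
sum $\cW^{(t)}$ of $t$ copies of $\cW$: the $j$-th factor $G$ acts
on the $j$-th copy, and $S_t$ permutes the copies.

\begin{cor}
\label{cor:wreath}
Let $\cW$ be non-trivial and let $t\geq2$. Then $\cW^{(t)}$ is
irreducible. If $t=2$ and each element of $G$ either acts trivially
on $\cW$ or fixes only $0$, then $k_{\cW^{(2)}}=n_{\cW}$. In all
other cases $k_{\cW^{(t)}}=1$, and
$$ f\cW\oplus0\oplus\ldots\oplus0 $$
is constructible for $G\wr S_t$, for every projector $f$ in
$\Q[G]e_{\cW}$.

In particular, $e_{\cW}$ is always a sum of $n_{\cW}$ primitive
orthogonal projectors whose images are constructed from the
subgroups of $G\wr S_3$.
\end{cor}

\begin{proof}
Write endomorphisms of $\cW^{(t)}$ as block matrices, with matrix
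units $E_{ij}$. The average over the $j$-th factor $G$ acts as
$1-E_{jj}$. For $g\in G$ and $i\neq j$, the wreath product contains
the involution $\tau:(v_i,v_j)\mapsto(gv_j,g^{-1}v_i)$, and
$$ 2\,E_{ii}\,p_{\langle\tau\rangle}\,E_{jj}=g\,E_{ij} \ . $$
Hence the subgroup averages generate $M_t(\Q[G]e_{\cW})$, which is
the image of the whole group algebra. So $\cW^{(t)}$ is irreducible,
it is a single block, and $n_{\cW^{(t)}}=t\,n_{\cW}$.

If $t\geq3$, the coordinate subspaces show that $h\geq3$. If $t=2$
and $0\neq\cW^{\langle g\rangle}\neq\cW$ for some $g$, then
$\cW^{\langle g\rangle}\oplus0$ shows the same. In these cases
Proposition \ref{prop:height} gives the assertions.

In the remaining case, the fixed spaces of single elements and their
complements are among $0$, $\cW^{(2)}$, the two coordinate
subspaces, and the graphs of the maps $\pm g$. If $-g$ fixes a
non-zero vector of $\cW$, then $g^2$ acts trivially and $g$ does
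not, so $g$ acts as $-1$. Therefore two distinct graphs meet only in
$0$. Thus $h=2$ and $k_{\cW^{(2)}}=n_{\cW}$.

For the last statement, split $\cW\oplus0\oplus0$ into orthogonal
atoms.
\end{proof}

\section{The length of the constructions}
\label{sec:length}

By a \emph{step} we mean one intersection of two subspaces or one
orthogonal complement. It may be applied to subspaces already
obtained, or to the spaces $M^C$ with $C$ a cyclic subgroup.

We first need a small element of minimal rank. It is a matrix
coefficient, as in \cite{m}; the use of Minkowski's theorem to bound
it follows \cite{irs}.

\begin{lem}
\label{lem:small}
Let $\cU$ be a block, with projector $\varepsilon$. There is a
non-zero $x\in\cA\varepsilon$, of minimal rank on $M$ among such
elements, which is an integer combination of at most $|G|$ products
of at most $|G|$ projectors $p_C$ with $C$ cyclic. The coefficients
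have $O(|G|^3)$ binary digits.
\end{lem}

\begin{proof}
We use the notation of Theorem \ref{thm:alg}. Choose an $N$-stable
lattice in $\cX$ and an invariant rational inner product. By
Minkowski's theorem, there are non-zero vectors $v$ in the lattice
and $w$ in its dual with $\|v\|\,\|w\|\leq\dim\cX\leq|G|$. The
element
$$ y=\sum_{g\in N}\langle g^{-1}v,w\rangle\,g $$
is non-zero and has integer coefficients of absolute value at most
$|G|$. As a function of $v$ it is $N$-linear, so $\Q[N]y\simeq\cX$.
Hence $y$ has minimal rank in $\Q[N]e_{\cX}$.

By (R1) we have $\varepsilon=e_{\cW}e_{\cU}$, with $e_{\cU}\in\Q[T]$.
So $|G|^2\varepsilon$ has integer coefficients, and those of the
projector $\varepsilon$ have absolute value at most $1$. By Theorem
\ref{thm:alg}, the element $|G|^2\varepsilon y$ lies in
$\cA\varepsilon$ and has minimal rank there. Its coefficients are
integers of absolute value at most $|G|^4$.

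The span of the products of at most $l$ projectors $p_C$ grows
strictly with $l$ until it equals $\cA$. So $\cA$ has a basis of
products of at most $|G|$ factors. Their coefficients lie in $[0,1]$
and have denominators dividing $|G|^{|G|}$. By Cramer's rule, a
non-zero integer multiple $x$ of $|G|^2\varepsilon y$ has the
required form.
\end{proof}

\begin{thm}
\label{thm:length}
There is an absolute constant $c$ such that every frame can be
refined to a frame of atoms in at most $|G|^c$ steps. In particular,
the decompositions of $p_He_{\cW}$ in Theorem \ref{thm:main} and of
$e_{\cW}$ in Corollary \ref{cor:wreath} may be obtained in a number
of steps polynomial in $|G|$.
\end{thm}

\begin{proof}
A frame has at most $|G|$ terms. It is therefore enough to produce
a cut in polynomially many steps when one of the terms, say $X_1$,
is not an atom. We describe a construction of polynomial length, to
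be stopped as soon as a cut appears, and show that one must appear.

Let $Y$ run over the spaces $M^C$ and $(M^C)^{\perp}$ with $C$
cyclic; there are at most $2|G|$ of them. Using Lemma
\ref{lem:graph}(4), (5) and (1), construct the graphs of their
entries, and the kernels and images of these entries. If no cut has
appeared, every entry is zero or bijective. Join two indices when
some entry between them is non-zero. Let $1,\ldots,h$ be the indices
in the connected component of $1$, and put $Z=X_1\oplus\ldots\oplus
X_h$. Every $Y$ is the sum of its intersections with $Z$ and
$Z^{\perp}$. As in Proposition \ref{prop:height}, $Z$ is a sum of
blocks.

If $h=1$, each $Y\cap Z$ is $0$ or $Z$, so $X_1$ would be an atom.
If $h=2$, each $Y\cap Z$ is $0$, $Z$, $X_1$, $X_2$ or the graph of a
bijection. For each pair of distinct such graphs $\Gamma$, $\Gamma'$
construct
$$ \bigl((\Gamma\cap\Gamma')+X_2\bigr)\cap X_1 \ , $$
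which is a cut unless $\Gamma\cap\Gamma'=0$. If no cut appeared, the
spaces $Y\cap Z$ would be closed under intersection and complement
in $Z$, and again $X_1$ would be an atom.

Suppose that $h\geq3$. Composing entries and their inverses along
simple paths, construct the graphs of bijections $X_1\to X_j$, and
use them to identify $Z$ with $X^h$, where $X=X_1$. Say that
$a\in\End(X)$ is \emph{obtained} once its graphs have been
constructed for all pairs of indices. By Lemma \ref{lem:graph}(2),
one such graph gives the others in $O(h^2)$ steps. So we obtain the
identity and the entries of the spaces $Y\cap Z$. A difference,
product or inverse of obtained elements costs $O(h^2)$ further
steps. We also construct the image of each element obtained, so that
a non-zero element which is not bijective yields a cut.

Gaussian elimination now inverts the matrix $(P\,|\,P')$ of
(\ref{eq:proj}) with $O(h^3)$ of these ring operations. Indeed, at
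each stage the remaining square block is bijective, so its first
column has a non-zero entry, and that entry is invertible unless a
cut appears. Thus we obtain the entries of the matrices of all the
$p_C$ on $Z$.

Let $X'$ be an atom properly contained in $X_1$, and let
$\cU\subseteq Z$ be the block containing it. Take $x$ as in Lemma
\ref{lem:small}. Forming integer multiples by repeated doubling, we
obtain the entries of the matrix of $x$ on $Z$ in polynomially many
steps. This matrix is non-zero. Since the projector onto $X'$ lies
in $\cA\varepsilon$, we have
$$ \rank x\leq\dim X'<\dim X \ . $$
So a non-zero entry of $x$ is not bijective, and its image is a cut.
\end{proof}

\begin{rem}
The theorem asserts that a short construction exists. One may be
found by a finite search, which stops when the multiplicity
(\ref{eq:k}) is reached. We make no claim on the running time of
that search.
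\end{rem}

\section{An application: Subvarieties of abelian varieties with group action}
\label{sec:geom}

Let $G$ act on a complex abelian variety $A$, preserving a
polarization. For an idempotent $f$ of $\Q[G]$, let $\Image(f)$ be
the abelian subvariety whose first rational homology is
$fH_1(A,\Q)$. The isotypical component of $\cW$ is
$A_{\cW}=\Image(e_{\cW})$, and $B_{\cW}$ denotes the image of a
primitive idempotent in $\Q[G]e_{\cW}$, which is well defined up to
isogeny \cite{lr}. Writing $f$ as a sum of primitive orthogonal
idempotents gives
\begin{equation}
\label{eq:image}
\Image(f)\sim\prod_{\cW}B_{\cW}^{\mu_{\cW}(f)} \ .
\end{equation}

An abelian subvariety is \emph{constructible} if it is obtained from
the connected fixed loci $(A^H)^0=\Image(p_H)$ by taking connected
intersections $(B\cap B')^0$ and orthogonal complements for the
polarization.

\begin{thm}
\label{thm:av}
The constructible subvarieties of $A$ are the images of the
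constructible projectors. Each isotypical component is
constructible, and every constructible subvariety is a sum of
mutually orthogonal constructible subvarieties, each isogenous to
some $B_{\cW}^{k_{\cW}}$.

If $B_{\cW}\neq0$ and $0\leq s\leq n_{\cW}$, then $A_{\cW}$ contains
a constructible subvariety isogenous to $B_{\cW}^s$ if and only if
$k_{\cW}$ divides $s$.
\end{thm}

\begin{proof}
On homology, connected intersection corresponds to intersection, so
$$ (\Image(f)\cap\Image(f'))^0=\Image(f\wedge f') \ . $$
The Riemann form is $G$-invariant, so a projector $f$ is
self-adjoint for it, and the complement of $\Image(f)$ is
$\Image(1-f)$. This proves the first assertion. The others follow
from Theorem \ref{thm:main} and (\ref{eq:image}). For the necessity
in the last one, a constructible subvariety of $A_{\cW}$ has
dimension $\mu_{\cW}(f)\dim B_{\cW}$ for some constructible
projector $f$.
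\end{proof}

\subsection{Jacobians and Prym varieties}

Let $W\to W_G$ be a Galois cover of compact Riemann surfaces. Then
$\Image(p_H)$ is the pull-back of $JW_H$ to $JW$. For $H\subseteq
H'$, the pull-back of the Prym variety $P(W_H/W_{H'})$ is the image
of $p_H\wedge(1-p_{H'})$. So Theorem \ref{thm:av} refines the
decompositions of \cite[Proposition 5.2, Corollary 5.4]{cr} as
follows.

\begin{cor}
\label{cor:jac}
The pull-backs of $JW_H$ and of $P(W_H/W_{H'})$ are orthogonal sums
of subvarieties constructed from the intermediate Jacobians. Each
$\cW$ contributes, respectively,
$$ \frac{\dim V^H}{m\,k_{\cW}}\qquad\text{and}\qquad
   \frac{\dim V^H-\dim V^{H'}}{m\,k_{\cW}} $$
summands isogenous to $B_{\cW}^{k_{\cW}}$, and none of them contains
a smaller non-zero constructible subvariety.

In particular, a non-zero factor $B_{\cW}$ can be cut out of its
isotypical component by intermediate covers if and only if
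$k_{\cW}=1$.
\end{cor}

If $G$ is a non-abelian simple group, much more is true. Every right
ideal of $\Q[G]$ is generated by a projector. By Corollary
\ref{cor:simple}, the image in $JW$ of \emph{any} element of $\Z[G]$
is therefore constructible.

Finally, let $\widetilde W$ be the disjoint union of three copies of
$W$. The cover $\widetilde W\to W_G$ has automorphism group $G\wr
S_3$, and the Jacobian of $\widetilde W$ is $JW\times JW\times JW$.
Its intermediate covers describe the factors for all groups.

\begin{cor}
\label{cor:three}
For every finite group $G$ and every non-trivial $\cW$, the
isotypical component of $\cW$ in $JW$ is an orthogonal sum of
$n_{\cW}$ subvarieties $B_i\sim B_{\cW}$ with the following
property. Each $B_i\times0\times0$ is obtained from the Jacobians of
the quotients $\widetilde W/H$, with $H\subseteq G\wr S_3$, by a
number of connected intersections and orthogonal complements which
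is polynomial in $|G|$.
\end{cor}

\begin{proof}
The first rational homology of $\widetilde W$ is a sum of
representations $\cW'^{(3)}$, one for each irreducible summand
$\cW'$ of $H_1(W,\Q)$. Restricting to the first factor $G$, we see
that $\cW'^{(3)}$ contains $\cW^{(3)}$ only if $\cW'\simeq\cW$. So
the projector of $\Q[G\wr S_3]$ onto $f\cW\oplus0\oplus0$ has image
$\Image(f)\times0\times0$. Now apply Corollary \ref{cor:wreath} and
Theorems \ref{thm:length} and \ref{thm:av}.
\end{proof}

\appendix

\section{An example: a factor which is not constructible}
\label{app:one}

Let $Q_8=\langle x,y\rangle$ be the quaternion group, let $\langle
z\rangle$ be cyclic of order three, and put $G=Q_8\times\langle
z\rangle$. Denote by $\mathbb{H}$ the rational Hamilton quaternions.
The central idempotent
$$ e_{\cW}=(1-p_{\langle x^2\rangle})(1-p_{\langle z\rangle}) $$
generates the simple algebra $\mathbb{H}\otimes\Q(\sqrt{-3})$. In
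this algebra, $x+y+xy$ and $z-z^2$ commute and both have square
$-3$. Hence
$$ f_{\pm}=\frac12\Bigl(1\pm\frac13(x+y+xy)(z-z^2)\Bigr)e_{\cW} $$
are non-zero orthogonal projectors with sum $e_{\cW}$. So $m=1$ and
$n_{\cW}=2$.

The elements of prime order act on $V$ as scalars different from
$1$, so $\cW^H=0$ for every $H\neq\{1\}$. Thus $\cA$ acts on $\cW$
by scalars, $T=G$ and $N=\{1\}$. Formula (\ref{eq:k}) gives
$k_{\cW}=2$. For a curve $W$ with $G$-action we obtain
$$ \bigl(P(W/W_{\langle x^2\rangle})\cap P(W/W_{\langle
z\rangle})\bigr)^0\sim B_{\cW}^2 \ , $$
and no construction with intermediate covers splits this square.

By Corollary \ref{cor:wreath} we also have $k_{\cW^{(2)}}=2$. So the
three copies in Corollary \ref{cor:three} cannot be reduced to two.
The group $G\wr S_2$ also shows that the planar case is needed in
(\ref{eq:k}).

\section{A family of examples: factors of unbounded depth}
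\label{app:two}

Say that the pull-backs of the intermediate Jacobians have
\emph{depth} $0$. A subvariety has depth at most $d+1$ if it is the
connected intersection of any number of subvarieties of depth at
most $d$ and complements of such subvarieties. We use the same terms
for projectors. Pryms and intersections of Pryms have depth at most
$1$, and all the types in \cite[Remark 5.8]{cr} have depth at most
$2$.

Let $r\equiv3\pmod 8$ be a prime, let $\zeta$ be a primitive $r$-th
root of unity, and put $F=Q_8\times\Z/r\Z$. Since $r$ is a sum of
three squares, the subfield $\Q(\sqrt{-r})$ of $\Q(\zeta)$ splits
$\mathbb{H}$. So the faithful irreducible representations of $F$
have degree two and Schur index one. Let
$$ G=F\wr S_3 \ , $$
let $V$ be the representation of degree six on three copies of one
of them, and let $\cW$ be the associated rational representation.
Then $m=1$ and $n_{\cW}=6$. The elements of $G$ act on $V$ by block
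monomial matrices with three blocks $\zeta^aq$, where $q\in
Q_8\subset M_2(\Q(i))$.

\begin{thm}
\label{thm:depth}
Let $G$ act on a curve $W$ with $B_{\cW}\neq0$, as happens for an
unramified $G$-cover of a curve of genus at least two. Then the
isotypical component of $\cW$ contains a constructible subvariety
isogenous to $B_{\cW}$. If such a subvariety has depth at most $d$,
then
$$ r\leq(24\ell)^{3\ell}\ ,\qquad\text{where }\ \ell=6^{d+1} \ . $$
So its depth is at least a positive constant times $\log\log|G|$ for
large $r$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:wreath} we have $k_{\cW}=1$, which gives the
first assertion. Now suppose that $r>(24\ell)^{3\ell}$. By
(\ref{eq:mu}) and (\ref{eq:image}), it suffices to show that $\dim
fV$ is even for every projector $f$ of depth at most $d$.

Any intersection of subspaces of $V$ is the intersection of at most
six of them. Moreover $V^H=\bigcap_{g\in H}\ker(g-1)$, and the
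orthogonal complement of $\ker(g-1)$ is $(g-1)V$. By De Morgan's
laws, $fV$ is therefore given by an expression in sums and
intersections with at most $\ell$ terms, each of the form
$\ker(g-1)$ or $(g-1)V$.

An expression with $n$ terms defines a space $\alpha(\ker\beta)$,
where $\alpha$ and $\beta$ are block matrices defined on $V^n$,
whose blocks are $0$, $\pm1$ or $\pm(g-1)$ for the elements $g$ in
the expression. For a single term take $(\alpha,\beta)=(1,g-1)$ or
$(g-1,0)$. For a sum take $\alpha=(\alpha_1\,|\,\alpha_2)$ and
$\beta=\beta_1\oplus\beta_2$. For an intersection take
$\alpha=(\alpha_1\,|\,0)$, and add the row
$(\alpha_1\,|\,{-\alpha_2})$ to $\beta_1\oplus\beta_2$. Hence
\begin{equation}
\label{eq:ranks}
\dim fV=\rank\begin{pmatrix}\alpha\\ \beta\end{pmatrix}-\rank\beta \ ,
\end{equation}
for two complex matrices with at most $6\ell$ columns. They involve
at most $3\ell$ roots of unity $\zeta^{a_j}$.

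We make the exponents small by Dirichlet's box principle, as in the
rectification argument of \cite{blr}. Since $r>(24\ell)^{3\ell}$,
there are an integer $u$ prime to $r$ and integers $b_j\equiv
ua_j\pmod r$ with $|b_j|\leq r/(24\ell)$. Let $\xi$ be the primitive
$r$-th root of unity with $\xi^u=\zeta$, so that
$\zeta^{a_j}=\xi^{b_j}$. In both matrices replace each $\xi^{b_j}$
by $t^{b_j}$, where $t$ is an indeterminate.

Every minor is now a Laurent polynomial over $\Q(i)$ with exponents
between $-r/4$ and $r/4$. The degree of $\xi$ over $\Q(i)$ is
$r-1>r/2$, so no non-zero minor vanishes at $t=\xi$. Thus the ranks
in (\ref{eq:ranks}) may be computed over $\Q(i)(t)$.

There the two matrices come from matrices over
$\Delta=\mathbb{H}\otimes\Q(t)$, through the embedding of $\Delta$
in $M_2(\Q(i)(t))$. The field $\Q(t)$ is formally real, so $\Delta$
is a division algebra. Row and column reduction over $\Delta$ shows
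that both ranks are even, and so is $\dim fV$.
\end{proof}

\end{document}
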